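# Einstein-Podolsky-Rosen-Bohm experiments: an exact count of the quadruples in discrete data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model-free inequality of De Raedt et al. bounds the Bell-CHSH function $S$ of four data sets by $4-2\Delta$, where $\Delta$ is the largest fraction of the data that can be rearranged into quadruples. We replace this inequality by an identity. If one station records two-valued outcomes and the other records arbitrary discrete outcomes, the maximum number of quadruples is the smallest of sixteen explicit sums of counts. The model-free inequality is a weakened form of two of them. The identity shows that the linear program used to compute $\Delta$ always has an integer optimum, which had been observed but not proven. For two-valued data we show that $S=4-2\Delta$ holds exactly once $S-2$ reaches the total mismatch of the single-station averages. We also give a closed formula for any number of settings at one station. Finally, we determine when the linear program is guaranteed to give the true count. We do so for two stations with any numbers of settings and outcomes, and for two-valued measurements on any graph.

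## 1. Introduction

An Einstein-Podolsky-Rosen-Bohm (EPRB) experiment ends with finite lists of recorded pairs. Any rearrangement of these lists moves whole pairs, so the question of what they contain is a question about integers.

Let station 1 use the settings $a,b$ and station 2 the settings $c,d$. The conditions $(a,c),(a,d),(b,c),(b,d)$ yield data sets $\mathcal D_1,\dots,\mathcal D_4$. Each consists of $N$ pairs $(A,B)$ with entries in $[-1,1]$, and $C_s$ denotes the average of $AB$ over $\mathcal D_s$. Four pairs, one from each set, form a quadruple if each setting shows the same outcome in both pairs in which it occurs. Let $N\Delta$ be the largest number of disjoint quadruples. De Raedt et al. [1] proved, without assumptions about the origin of the data, that

$$
S:=\max_{\pm}\big(|C_1\mp C_2|+|C_3\pm C_4|\big)\le 4-2\Delta . \tag{1}
$$

Three matters remained unsettled. Equation (1) bounds $\Delta$ from one side only. Its saturation was seen in simulations but not derived. Moreover, $\Delta$ was computed for $\pm1$ data by a linear program whose solutions always came out as integers, an observation for which Ref. [1] offers no proof. We settle all three matters and find how far the integrality extends.

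### 1.1. Relation to earlier work

If pairs may be divided into real-valued fractions, $\Delta$ becomes the local or noncontextual fraction [2,3]. For two settings and two outcomes per station, this fraction equals $\min(1,2-S/2)$ when the marginals match [4]. The closest earlier result is that of Broom et al. [5], who removed the condition on the marginals and obtained a minimum of 128 linear forms. Their theorem concerns real weights, two settings and two outcomes. Our formulas count whole quadruples and allow more outcomes or more settings.

Fine [6] characterized the case in which the local fraction equals one. Pironio [7] extended this characterization to experiments in which one station has two two-valued measurements. Like Ref. [7], we work with the joint table of these two measurements. Sullivant [8] showed that the marginal semigroup of a binary graph model is normal exactly when the graph has no $K_4$ minor. That result concerns integer data that can be rearranged with nothing left over. We find a different boundary when leftovers are allowed.

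The proofs borrow controlled rounding [9], a halving criterion due to Lovász [10], and standard facts about flows and linear programs [11].

## 2. Structure of the paper

Section 3 formulates the counting problem. Section 4 presents the identity and its consequences for Eq. (1). Section 5 lists the experiments for which the linear program is exact, and Section 6 concludes. All proofs and counterexamples are in the appendices.

## 3. Description of discrete data: counts and packings

A *design* is a connected graph whose vertices are settings and whose edges are the pairs of settings measured together. Each setting has a finite set of at least two outcomes. The data of an edge $uv$ enter only through the number $n_{uv}(x,y)$ of times each pair $(x,y)$ was recorded. We call $(x,y)$ a *cell*. The data sets may differ in size.

A *tuple* $\tau$ selects an outcome $\tau_v$ for every setting. A *packing* is a function $\mu\ge0$ on the tuples such that, for every edge and cell,

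$$
\sum_{\tau:\ \tau_u=x,\ \tau_v=y}\mu(\tau)\le n_{uv}(x,y). \tag{2}
$$

Its size is $\sum_\tau\mu(\tau)$. Let $K$ be the largest size of an integer packing and $K^*$ the largest size of any packing. For the EPRB experiment the design is a four-cycle, $K=N\Delta$, and $K^*$ is the value of the linear program of Ref. [1].

We call a design *exact* if $K=K^*$ for all counts.

## 4. Model-free identity for the maximum number of quadruples

Let station 2 have the settings $c,d$, with outcomes $x,y=\pm1$. Let station 1 have $m$ settings $j$, with arbitrary discrete outcomes $z$. Write $P_j(x,z)$ and $Q_j(y,z)$ for the counts under the conditions $(j,c)$ and $(j,d)$. A dot in place of an argument means summation over it.

Let $\Omega=\{\pm1\}^2$. For a table $t$ on $\Omega$ and $U\subseteq\Omega$, write $t(U)$ for the sum over $U$ and $|t|=t(\Omega)$.

Given $p_\pm,q_\pm\ge0$ with sums $p$ and $q$, let $T$ be the set of tables $t\ge0$ with row sums at most $p_x$ and column sums at most $q_y$. By the max-flow min-cut theorem, $r(U)=\max_{t\in T}t(U)$ is the least total capacity of rows and columns covering $U$. Thus $r(\emptyset)=0$, and the other fifteen values are as follows.

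| Subset $U$ | Number | $r(U)$ |
|---|---|---|
| rectangle $I\times J$ (a cell, a row, a column or $\Omega$) | 9 | $\min\big(\sum_{x\in I}p_x,\ \sum_{y\in J}q_y\big)$ |
| diagonal $\{(x,y),(-x,-y)\}$ | 2 | $\min(p_x,q_y)+\min(p_{-x},q_{-y})$ |
| hook: row $x$ together with column $y$ | 4 | $\min(p,\ q,\ p_x+q_y)$ |

Let $T_{j,z}$ and $r_{j,z}$ correspond to $p_x=P_j(x,z)$ and $q_y=Q_j(y,z)$, and define

$$
\rho_j(U)=\sum_z r_{j,z}(U). \tag{3}
$$

Appendices A and B establish the following.

> **Theorem I.** For all counts,
> $$K^*=\max\{|t|:\ t\ge0,\ t(U)\le\rho_j(U)\text{ for all }U,j\},\qquad K=\lfloor K^*\rfloor. \tag{4}$$
> (a) If station 1 has two settings $a,b$, with any outcomes, then
> $$K=K^*=\min_{U\subseteq\Omega}\big[\rho_a(U)+\rho_b(\Omega\setminus U)\big]. \tag{5}$$
> (b) If station 1 has any number of settings, all two-valued, then
> $$K=K^*=\min_{\Pi}\sum_{R\in\Pi}\min_j\rho_j(R), \tag{6}$$
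> where $\Pi$ runs over the eight partitions of $\Omega$ into rectangles.

**In particular, the linear program of Ref. [1] always has an integer optimum, and Eq. (5) gives its value directly from the counts.**

### 4.1. Relation to the model-free inequality

Let all four sets have size $N$ and let $|z|\le1$. Define

$$
D_j^{\mp}=\frac1N\sum_{x,z}\big|P_j(x,z)-Q_j(\pm x,z)\big| .
$$

For $U=\{y=\pm x\}$, the bracket in Eq. (5) equals $N[2-(D_a^\mp+D_b^\pm)/2]$. Also, $N(C_1\mp C_2)=\sum_{x,z}xz[P_a(x,z)-Q_a(\pm x,z)]$, and likewise for $C_3$ and $C_4$. Therefore

$$
|C_1\mp C_2|+|C_3\pm C_4|\ \le\ D_a^\mp+D_b^\pm\ \le\ 4-2\Delta . \tag{7}
$$

Equation (1) thus keeps two of the sixteen terms and weakens both.

The loss can be total. Let each set contain each of $z=\pm1,\pm\frac12$ once. In sets 1, 3 and 4, pair $z$ with $+1$ if $|z|=1$ and with $-1$ otherwise. Do the opposite in set 2. All marginals match and $S=0$, so Eq. (1) says nothing. However, $D_a^-+D_b^+=4$, so $\Delta=0$.

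### 4.2. Two-valued data: saturation

For $\pm1$ data sets of size $N$, let $\bar A_s$ and $\bar B_s$ be the averages in $\mathcal D_s$. Put

$$
\delta_a=|\bar A_1-\bar A_2|,\quad \delta_b=|\bar A_3-\bar A_4|,\quad \delta_c=|\bar B_1-\bar B_3|,\quad \delta_d=|\bar B_2-\bar B_4|,
$$

and let $\delta$ be their sum. Appendix C supplies the missing side of Eq. (1).

> **Theorem II.** Any four sets of $N$ two-valued pairs satisfy
> $$S\le 4-2\Delta\le\max(S,\,2+\delta). \tag{8}$$

**Whenever $S\ge2+\delta$, the data contain exactly $N(2-S/2)$ quadruples.**

The threshold $2+\delta$ is the one that appears in the contextuality criterion of Kujala, Dzhafarov and Larsson [12]. The analogue of Eq. (8) for $K^*$ could also be extracted from the list in Ref. [5], but the statement about $K$ needs Theorem I.

Theorem II accounts for the saturation reported in Ref. [1]. Suppose that the pairs are drawn independently from distributions with matching marginals and Bell-CHSH value $S_0>2$. Put $\epsilon=(S_0-2)/12$. If all twelve averages and correlations lie within $\epsilon$ of their expectations, then $S\ge2+8\epsilon\ge2+\delta$. By Hoeffding's inequality, Eq. (1) is therefore an exact equality with probability at least $1-24\exp[-N(S_0-2)^2/288]$.

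## 5. Experiments for which the linear program is exact

### 5.1. Two stations

> **Theorem III.** Let two stations have $m\le m'$ settings, with every pair of settings from different stations measured. The design is exact if and only if one of the following holds:
>
> 1. $m=1$;
> 2. $m=m'=2$, and both settings of at least one station are two-valued;
> 3. $m=2$, and all settings are two-valued.

Hence the assumption on station 2 in Eq. (5) cannot be dropped. If both stations keep "no detection" as a third outcome, the linear program can overestimate the number of quadruples.

### 5.2. Two-valued data on an arbitrary graph

A *book tree* is a graph obtained from a tree by replacing each edge $uv$ by one or more paths from $u$ to $v$ of length one or two. Each midpoint is a new vertex.

> **Theorem IV.** A design with two-valued outcomes is exact if and only if its graph is a book tree or a pentagon.

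Among cycles, precisely the triangle, the square and the pentagon are exact. Chained Bell experiments with three or more settings per station are not, although every cycle is normal in the sense of Ref. [8].

Theorems III and IV are proven in Appendices D and E. Both remain true if only data sets of equal size are admitted.

## 6. Conclusion

When one station of an EPRB experiment records two-valued outcomes, the maximum number of quadruples is an explicit function of the counts. This function implies the model-free inequality and, for two-valued data, explains its saturation.

The agreement between integer and real-valued rearrangements is a property of the design. We have classified the designs with this property for two stations and for two-valued data on any graph. General graphs with larger outcome sets are not classified here.

## Appendix A. Three lemmas on 2×2 tables

Consider the network with paths $s\to x\to y\to s'$ for $(x,y)\in\Omega$, closed by an arc $s'\to s$. Its nine arcs correspond to the nine rectangles. A table $t\ge0$ is a circulation with value $t(R)$ on the arc $R$. A circulation between integer bounds can be chosen integer, and a hook is the complement of a cell. This gives the following form of controlled rounding [9].

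**Lemma I.** For every real table $t\ge0$ with integer total there is an integer table $\hat t$ such that $\lfloor t(U)\rfloor\le\hat t(U)\le\lceil t(U)\rceil$ for all rectangles and hooks $U$.

For a set $T$ as in Section 4, put $h(w)=\max_{t\in T}w\cdot t$. Let $1_U$ be the indicator of $U$, so that $h(1_U)=r(U)$.

**Lemma II.** Every $w\in[0,1]^\Omega$ is a convex combination $w=\sum_U\lambda_U1_U$ such that, simultaneously for all $p_\pm,q_\pm\ge0$,

$$
h(w)=\sum_U\lambda_U\,r(U),\qquad h(1-w)=\sum_U\lambda_U\,r(\Omega\setminus U). \tag{A.1}
$$

*Proof.* Cut the cube into closed convex pieces by the five hyperplanes

$$
w_{x+}=w_{x-}\ \ (x=\pm),\qquad w_{+y}=w_{-y}\ \ (y=\pm),\qquad w_{++}+w_{--}=w_{+-}+w_{-+}.
$$

We first show that $h$ is linear on each piece. By symmetry, assume $p\le q$. If a row of $t$ is not full, some column is not full either, and the cell they share can be increased. For $w\ge0$, the maximum is therefore attained on the face of $T$ on which both rows are full.

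Appending a third row for the unused column capacities identifies this face with a $3\times2$ transportation polytope. Each edge of that polytope is parallel to a cycle of $K_{3,2}$ with alternating signs, and all such cycles have length four. In the original coordinates, each edge is thus parallel to a normal of one of the five hyperplanes. Whether a vertex is optimal depends only on the signs of the products of $w$ with its edges. These signs are constant inside a piece, so one vertex is optimal on the whole piece.

Next we show that every vertex of a piece is an indicator. It is the unique solution of four equations, taken from the five above and from $w_{xy}=0$ or $w_{xy}=1$. There are two cases.

- The fifth hyperplane is absent, or is accompanied by one of the first four. In the latter event it can be replaced by the equality of the other two coordinates. The system then only equates coordinates or fixes them to 0 or 1, so its unique solution is an indicator.
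- The fifth hyperplane is accompanied by three fixed coordinates. The remaining coordinate is then an integer, hence 0 or 1.

Finally, $w\mapsto1-w$ permutes the pieces. Writing $w$ as a convex combination of the vertices of its piece gives both parts of Eq. (A.1). ∎

**Lemma III.** Let $T_1,\dots,T_k$ be sets as in Section 4 with integer capacities, and let $\rho=\sum_i r_i$. A table $t\ge0$ equals $\sum_i t_i$ with $t_i\in T_i$ if and only if $t(U)\le\rho(U)$ for all $U$. If $t$ is an integer table, the $t_i$ can be chosen integer.

*Proof.* Necessity is clear. The polytope $\sum_iT_i$ is closed under decreasing entries while keeping them nonnegative. If it does not contain $t$, there is therefore a $w\in[0,1]^\Omega$ with $w\cdot t>\sum_ih_i(w)$. By Lemma II, $t(U)>\rho(U)$ for some $U$. This proves sufficiency.

For the integer statement we use induction on $k$, the case $k=1$ being trivial. Put $\rho'=\rho-r_1$. In a real decomposition,

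$$
t_1(U)\ge t(U)-\rho'(U)\quad\text{for all }U. \tag{A.2}
$$

Increase $t_1$ within $T_1$ until its total is the integer $\min(p,q)$, and apply Lemma I. The resulting integer table $\hat t$ lies in $T_1$ and satisfies Eq. (A.2) for rectangles and hooks. It also satisfies Eq. (A.2) for diagonals, because $\rho'$ of a diagonal is the sum of its values on the two cells.

Put $t'=\max(t-\hat t,0)$, entry by entry. If $U'$ is the part of $U$ on which $t>\hat t$, then

$$
t'(U)=t(U')-\hat t(U')\le\rho'(U')\le\rho'(U).
$$

By induction, $t'$ has an integer decomposition over $T_2,\dots,T_k$. The remainder $t-t'=\min(t,\hat t)$ is an integer table in $T_1$. ∎

## Appendix B. Proof of Theorem I

### B.1. The general case

Put $T_j=\sum_zT_{j,z}$. Summing a packing over the outcomes of station 1 gives a table $t$ that lies in every $T_j$.

Conversely, suppose that $t=\sum_zt_{j,z}$ with $t_{j,z}\in T_{j,z}$ for every $j$. Then

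$$
\mu(x,y,z_1,\dots,z_m)=t(x,y)\prod_j\frac{t_{j,z_j}(x,y)}{t(x,y)},
$$

read as zero where $t(x,y)=0$, is a packing of size $|t|$. If all these tables are integer, take instead $t(x,y)$ copies of $(x,y)$. For each $j$, give the outcome $z$ to $t_{j,z}(x,y)$ of them. This is an integer packing.

The first part of Eq. (4) now follows from Lemma III. For the second part, scale an optimal table down to the total $\lfloor K^*\rfloor$ and apply Lemma I. The rounded table obeys the integer bounds $\rho_j(U)$ for rectangles and hooks, and hence for diagonals. The integer part of Lemma III gives $K\ge\lfloor K^*\rfloor$. The reverse inequality is trivial.

### B.2. Two settings

Let $h_j(w)=\max_{t\in T_j}w\cdot t$, which is the sum over $z$ of the corresponding maxima for $T_{j,z}$. Linear programming duality gives

$$
K^*=\max_{t\in T_a\cap T_b}|t|=\min_{w\in\mathbb R^\Omega}\big[h_a(w)+h_b(1-w)\big].
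$$

Raising a negative entry of $w$ to zero leaves $h_a(w)$ unchanged and does not increase $h_b(1-w)$. Entries above one are treated symmetrically. We may therefore take $w\in[0,1]^\Omega$.

By Lemma II, the bracket is then an average of the numbers $\rho_a(U)+\rho_b(\Omega\setminus U)$. Each of these numbers is itself the value of the bracket at $w=1_U$. So $K^*$ equals their minimum, which is an integer, and Eq. (4) gives $K=K^*$.

### B.3. Two-valued outcomes

For two-valued $z$, the constraints for rectangles imply all the others. This is clear for diagonals. Let $H$ be the hook made of row $x$ and column $y$, and drop the index $j$. There are three cases.

- If $r_z(H)=\min(p,q)$ for both $z$, then $\rho(H)=\rho(\Omega)$.
- If $r_z(H)=p_x+q_y$ for both $z$, then $\rho(H)=P(x,\cdot)+Q(y,\cdot)\ge\rho(\text{row }x)+\rho(\text{column }y)$.
- Otherwise, up to exchanging rows and columns, there is a $z$ such that
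$$\rho(H)=P(x,\cdot)+P(-x,z)+Q(y,-z)\ge\rho(\text{row }x)+\rho(\{(-x,y)\}).$$

In each case $H$ is covered by rectangles whose bounds add up to at most $\rho(H)$.

Equation (4) is therefore a maximum flow problem on the network of Appendix A, with capacities $\min_j\rho_j(R)$. Its value is the least total capacity of a family of rectangles covering $\Omega$.

A minimal cover is already a partition unless it consists of a row, a column and a cell. In that case we shrink the column to its cell outside the row, which does not increase the capacity. This proves Eq. (6) for $K^*$. The value is an integer, so $K=K^*$. ∎

## Appendix C. Proof of Theorem II

Divide all counts by $N$ and put $\Phi(U)=\rho_a(U)+\rho_b(\Omega\setminus U)$. By Eq. (5), it suffices to prove for every $U$ that

$$
\Phi(U)\ge\gamma:=\min(2-S/2,\ 1-\delta/2).
$$

We use

$$
|P_j(\cdot,z)-Q_j(\cdot,z)|=\frac{\delta_j}2,\qquad |P_a(x,\cdot)-P_b(x,\cdot)|=\frac{\delta_c}2,\qquad |Q_a(y,\cdot)-Q_b(y,\cdot)|=\frac{\delta_d}2 .
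$$

*The empty set, $\Omega$, rows and columns.* We have $\rho_j(\Omega)=1-\delta_j/2$ and $\rho_j(\text{row }x)\ge P_j(x,\cdot)-\delta_j/2$, and similarly for columns. In all these cases $\Phi(U)\ge1-\delta/2$.

*Diagonals.* Put $\alpha=\bar A_1-\bar A_2$, $\beta=\bar B_1\mp\bar B_2$ and $\kappa=C_1\mp C_2$. Then $P_a(x,z)-Q_a(\pm x,z)=(z\alpha+x\beta+xz\kappa)/4$, so

$$
D_a^\mp=\tfrac12\max(|\beta|,|\alpha+\kappa|)+\tfrac12\max(|\beta|,|\alpha-\kappa|)\le\max\big(|C_1\mp C_2|,\ \delta_a+|\bar B_1\mp\bar B_2|\big).
$$

In the same way, $D_b^\pm\le\max(|C_3\pm C_4|,\ \delta_b+|\bar B_3\pm\bar B_4|)$.

From $|\bar B_s+\sigma C_s|\le1+\sigma\bar A_s$ for $\sigma=\pm1$ we obtain

$$
|C_1\mp C_2|+|\bar B_1\pm\bar B_2|\le2+\delta_a,\qquad |C_3\pm C_4|+|\bar B_3\mp\bar B_4|\le2+\delta_b .
$$

Moreover, $|\bar B_1\mp\bar B_2|+|\bar B_1\pm\bar B_2|\le2$. Replacing $\bar B_1,\bar B_2$ by $\bar B_3,\bar B_4$ in one of these absolute values changes it by at most $\delta_c+\delta_d$.

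Of the four sums that can bound $D_a^\mp+D_b^\pm$, one is therefore at most $S$ and the other three are at most $2+\delta$. Hence $\Phi(U)=2-(D_a^\mp+D_b^\pm)/2\ge\gamma$.

*Cells and hooks.* Exchanging $a$ and $b$ if necessary, let $U=\{(x,y)\}$. Let $H=\Omega\setminus U$, and let $W$ be the diagonal through $(x,y)$.

For setting $a$ and each $z$ we have $\min(p_{-x},q_{-y})\le\max(p,q)-\max(p_x,q_y)$. This gives $2r(U)\ge r(W)+p_x+q_y-\max(p,q)$. Summing over $z$,

$$
2\rho_a(U)\ge\rho_a(W)+P_a(x,\cdot)+Q_a(y,\cdot)-1-\delta_a/2. \tag{C.1}
$$

For setting $b$, suppose first that $r(H)=\min(p,q)$ for both $z$. Then $\Phi(U)\ge\rho_b(\Omega)\ge\gamma$.

Otherwise we use $r(\Omega\setminus W)\le\min(p_{-x}+q_{-y},\ p_x+q_y)$. It shows that $r(\Omega\setminus W)+p_{-x}+q_{-y}$ is at most $2r(H)$ when $r(H)=p_{-x}+q_{-y}$, and at most $2r(H)+|p-q|$ when $r(H)=\min(p,q)$. The second bound is needed for at most one $z$, so

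$$
2\rho_b(H)\ge\rho_b(\Omega\setminus W)+P_b(-x,\cdot)+Q_b(-y,\cdot)-\delta_b/2. \tag{C.2}
$$

Adding Eqs. (C.1) and (C.2) gives $2\Phi(U)\ge\Phi(W)+1-\delta/2\ge2\gamma$. ∎

## Appendix D. Counts for which the linear program is not exact

In each example below, $K^*$ is not an integer. Two observations make the examples widely applicable.

First, an example extends to any design that contains it. Give count zero to the additional outcomes on its own edges, and give large counts to all cells of the other edges. This leaves $K^*$ unchanged.

Second, the data sets can be brought to equal size. The dual program minimizes $\sum n_{uv}(x,y)w_{uv}(x,y)$ over weights $w\ge0$ that give every tuple a total weight of at least one. Take an optimal vertex $w$, and suppose that all weights on some edge exceed a number $\eta\in(0,1)$. Then $w=\eta w'+(1-\eta)w''$, where $w'$ is the indicator of the cells of that edge and both $w'$ and $w''$ are feasible. This forces $w=w'$ and makes $K^*$ an integer, a contradiction. So every edge has a cell of weight zero, and adding pairs to these cells does not change $K^*$.

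In Examples 1 and 3, a permitted cell has count 3 unless stated otherwise, and all other cells have count zero.

**Example 1 (three marks).** A *mark* of a cycle $\Gamma$ is an edge of $\Gamma$, or an edge from $\Gamma$ to a vertex outside it. Suppose that $\Gamma$ has three marks, no two of which share a vertex of $\Gamma$. Split the vertices of $\Gamma$ into three arcs, each holding one mark. On $\Gamma$ and its marks, impose the following rules.

- Outside vertices take only the outcome $+$.
- Edges within an arc permit only equal outcomes.
- Edges between arcs permit every cell except $(-,-)$.
- On each mark, the cell $(+,+)$ has count 1.

A permitted tuple is constant on each arc and is negative on at most one arc. It therefore uses at least two of the three cells of count 1, so $K^*\le3/2$. Weight $1/2$ on each of the three tuples with one negative arc gives $K^*=3/2$.

**Example 2 (a three-valued setting at each station).** Write each pair as two digits, and take

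$$
\begin{aligned}
\mathcal D_1&=(00,01,11,12,22), &\mathcal D_2&=(00,11,20,20,20),\\
\mathcal D_3&=(00,00,00,11,02), &\mathcal D_4&=(00,10,10,11,01).
\end{aligned}
$$

The outcome of $a$ determines that of $d$, and the outcome of $c$ determines that of $b$. The only possible quadruples, in the order $abcd$, are

$$
0000,\quad 0110,\quad 1111,\quad 1021,\quad 2020 .
$$

Any two that are cyclically consecutive share a cell of count 1, so $K^*\le5/2$. Weight $1/2$ on each is a packing. Hence $K^*=5/2$, whereas $K=2$.

**Example 3 (two and three settings, with $c$ three-valued).** Let $x\in\{1,2,3\}$, and permit only $y=+$. For $j=1,2,3$, let $P_j$ permit only $z=-$ if $x=j$, and only $z=+$ if $x\ne j$. Put $Q_j(+,+)=1$ and $Q_j(+,-)=3$. There are three permitted tuples, and each uses a different two of the three cells of count 1. Thus $K^*=3/2$.

**Example 4 (two and three settings, with one $j$ three-valued).** List the counts for each outcome $z$ as $(p_+,p_-;q_+,q_-)$.

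| $j$ | Counts | Constraints from Eq. (4) |
|---|---|---|
| 1 | $(3,1;1,3)$ | $t_{-+}+t_{--}\le1$ and $t_{++}+t_{-+}\le1$ |
| 2 | $(3,3;3,0)$, $(1,3;0,3)$ | $t_{+-}\le1$ |
| 3 | $(1,0;3,3)$, $(3,3;0,1)$, $(0,3;3,0)$ | $t_{++}+t_{+-}+t_{--}\le2$ |

The four constraints add up to $2|t|\le5$. Take $t_{+-}=1$ and all other entries equal to $1/2$. This table clearly lies in $T_1$. Splitting it into its two columns shows that it lies in $T_2$. With $e_{xy}$ denoting unit tables, the splitting

$$
\tfrac12(e_{++}+e_{+-}),\qquad \tfrac12(e_{+-}+e_{--}),\qquad \tfrac12e_{-+}
$$

shows that it lies in $T_3$. Hence $K^*=5/2$.

## Appendix E. Proofs of Theorems III and IV

### E.1. Two stations

If $m=1$, both $K$ and $K^*$ equal $\sum_x\min_jn_j(x,\cdot)$, where $x$ is the outcome of the single setting and $n_j$ are the counts on its edges. Cases 2 and 3 of Theorem III are exact by Theorem I.

If $m\ge3$, the graph contains a hexagon, whose alternate edges are three marks as in Example 1. All remaining designs have $m=2$ and contain Example 2, 3 or 4. ∎

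### E.2. Necessity in Theorem IV

Suppose that the graph $G$ is exact. Then no cycle has three marks as in Example 1. In particular, no cycle has length six or more.

Suppose that $G$ contains a cycle $v_1\dots v_5$. An edge from $v_1$ to an outside vertex would give three marks together with $v_2v_3$ and $v_4v_5$. A chord $v_1v_3$ would give the cycle $v_1v_3v_4v_5$ the marks $v_1v_2$, $v_3v_2$ and $v_4v_5$. By symmetry and connectedness, $G$ is the pentagon.

Otherwise all cycles have length three or four. We show that each block of $G$ consists of paths of length one or two between two vertices, with midpoints of degree two in $G$. This makes $G$ a book tree.

The claim is trivial for a single edge. If the block is a triangle, one of its vertices has no outside neighbour, which suffices.

A larger block contains a four-cycle $u\,g\,v\,g'$. Two adjacent vertices of a four-cycle cannot both have outside neighbours, because the opposite side would be a third mark. We may therefore assume that $g$ and $g'$ have none.

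- Suppose that $gg'$ is an edge. The triangle $ugg'$ has the marks $gv$ and $g'v$, so $u$ has degree two. The same holds for $v$. Thus $G$ consists of three paths from $g$ to $g'$ of the required kind.
- Otherwise $g$ and $g'$ have degree two. By Menger's theorem, any further vertex $g''$ of the block lies on a path that meets the four-cycle only in its two ends. These ends are $u$ and $v$, and the path has length two because no cycle is longer than four. In the cycle $u\,g\,v\,g''$, the vertex $u$ has the outside neighbour $g'$. Hence $g''$ has no outside neighbour, and it too has degree two. ∎

### E.3. Halving

We use Lovász's criterion [10]: if $K(2n)\le2K(n)$ for all counts $n$, then $K=K^*$. Indeed, iteration gives $2^{-\ell}K(2^\ell n)\le K(n)$. The left side tends to $K^*(n)$, because rounding a packing down loses at most the number of tuples.

It therefore suffices to turn an integer packing $F$ of size $2k+1$ for the counts $2n$ into one of size $k+1$ for the counts $n$.

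At each vertex, exactly one outcome occurs an odd number of times in $F$. Rename it 0 and the other outcome 1. For any two vertices $u,v$, let $t_{uv}$ be their joint table in $F$. Its odd entries are either 00 alone (type I) or 01, 10 and 11 (type II). Put

$$
t'_{uv}=\tfrac12(t_{uv}+\eta_{uv}),\qquad
\eta_{uv}=\begin{cases}e_{00}&\text{for type I},\\ e_{01}+e_{10}-e_{11}&\text{for type II}.\end{cases}
$$

This is a nonnegative integer table with total $k+1$. Its marginal at $u$ does not depend on $v$, and

$$
t'_{uv}(R)\le\lceil t_{uv}(R)/2\rceil\quad\text{for every rectangle }R. \tag{E.1}
$$

If $uv$ is an edge, Eq. (E.1) gives $t'_{uv}\le n_{uv}$.

Now let $g$ be a vertex of degree two between $u$ and $v$. Define $\rho_g$ by Eq. (3) from the counts $n$ on its two edges. Then $t_{uv}(R)\le2\rho_g(R)$, so $t'_{uv}(R)\le\rho_g(R)$. By Appendix B.3 and Lemma III, outcomes at $g$ can be supplied, within the counts $n$, to any list of tuples whose table on $u,v$ is $t'_{uv}$.

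### E.4. Book trees

On the underlying tree, the tables $t'_{uv}$ have matching marginals. They are therefore realized by $k+1$ tuples, which can be built one vertex at a time. Supplying outcomes at all midpoints completes the packing. ∎

### E.5. The pentagon

Number the vertices $1,\dots,5$ in cyclic order, so that the edge 12 is of type I if any edge is. We construct $k+1$ triples on the vertices $1,2,4$ and then supply outcomes at the vertices 3 and 5.

Suppose first that at most two of the pairs 12, 14, 24 are of type II. Their three tables $\eta$ are the pair marginals of a signed $2\times2\times2$ table $\zeta$. Up to the order of the three vertices, $\zeta$ is

$$
e_{000},\qquad e_{010}+e_{100}-e_{110},\qquad e_{011}+e_{100}-e_{111}
$$

for zero, one and two pairs of type II, respectively.

If all three pairs are of type II, then by the numbering so are all five edges. In this case we replace both $\eta_{12}$ and $\eta_{14}$ by $e_{10}+e_{11}-e_{01}$. The three tables $\eta$ are then the pair marginals of

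$$
\zeta=e_{101}+e_{110}-e_{011}.
$$

The new tables $t'_{12}$ and $t'_{14}$ are still nonnegative and integer. They satisfy Eq. (E.1) except on the row $R_1$ in which vertex 1 has outcome 1, where $t'(R_1)=t(R_1)/2+1$. This is harmless for the edge 12, on which only cells are constrained.

For vertex 5, note that both numbers $t_{15}(1,z)$ are odd. Each is at most $2n_{15}(1,z)$ and at most $2n_{45}(\cdot,z)$. Consequently,

$$
\rho_5(R_1)=\sum_z\min\big(n_{15}(1,z),\,n_{45}(\cdot,z)\big)\ge\sum_z\frac{t_{15}(1,z)+1}{2}=t'_{14}(R_1).
$$

So outcomes at vertex 5 can still be supplied.

In every case $\zeta$ has at most one negative entry, equal to $-1$. Let $\omega$ be the joint table of $F$ on the vertices $1,2,4$, and put $\omega'=(\omega+\zeta)/2$. The pair marginals of $\omega'$ are the integer tables $t'_{12}$, $t'_{14}$ and $t'_{24}$. Its entries are therefore either all integers or all halves of odd integers.

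In the first case they are nonnegative, being at least $-1/2$. In the second case they are at least $1/2$, except possibly the entry at which $\zeta=-1$, which is at least $-1/2$. Add $\pm\frac12(-1)^{x_1+x_2+x_4}$ to $\omega'$, with the sign chosen to increase that entry. This preserves the pair marginals and gives a nonnegative integer table.

We have thus obtained $k+1$ triples with the required pair tables. Supplying outcomes at the vertices 3 and 5 completes the packing and the proof of Theorem IV. ∎
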